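\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\def\ve{\varepsilon}
\def\s{\sigma}
\def\cL{\mathcal L}
\def\R{\mathbb R}
\def\vS{v^{\mathrm S}}
\def\vM{v^{\mathrm M}}

\title{The Public Memory Needed in Each Stochastic Game:\\ None, $\log\log n$, or $\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite two-player zero-sum stochastic game with the long-run average payoff, we determine how the payoff that a player can guarantee depends on the growth of his public memory. Let $\vS\le\vM\le v$ be the best guarantees of stationary, Markov, and unrestricted strategies.

Hansen, Ibsen-Jensen, and Neyman (2025) showed that $O(\log n)$ public memory states in the first $n$ stages always suffice to approach $v$, and that finite public memory is worthless in the Big Match, even with a clock. We prove that a small public memory is useless in \emph{every} game. With a clock, $o(\log\log n)$ memory states guarantee no more than $\vM$, while $O(\log\log n)$ states approach $v$. Without a clock, the best guarantee is $\vS$ below $\log\log n$ states, $\vM$ between $\log\log n$ and $\log n$ states, and $v$ from $\log n$ states on. Hence near-optimal play without a clock needs one memory state, $\Theta(\log\log n)$ states, or $\Theta(\log n)$ states, depending on the game. All three cases occur, and no other does.

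The proof also gives a formula for $\vM$: it is the best payoff that one stationary strategy can secure simultaneously for an arbitrarily wide range of small discount rates. For games with rational data, $\vM$ is therefore algebraic and computable, and the memory class of a game is decidable.
\end{abstract}

\section{Introduction}

In a stochastic game \cite{sha53}, the players' simultaneous actions determine both the current payoff and the law of the next state. Mertens and Neyman \cite{MN81} proved that, when states and actions are finite, the maximizer has strategies that are near-optimal in all sufficiently long games. Such strategies may have to remember the past, and it is a basic problem to find out how much they must remember.

Work on this problem has mainly produced upper bounds for whole classes of games and lower bounds for particular examples. These do not tell us what a \emph{given} game requires. Nor do they tell us what a player can achieve when his memory is too small for near-optimal play. This paper answers both questions for public memory, that is, memory that the opponent can see.

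\subsection*{Memory in Near-Optimal Strategies}

The need for memory first appeared in Gillette's Big Match \cite{gil57}, which was solved by Blackwell and Ferguson \cite{BF68}. Their strategy, like that of \cite{MN81}, uses a number of memory states that is linear in the number $n$ of stages played. For absorbing games, Hansen, Ibsen-Jensen, and Kouck\'y \cite{HIK16} reduced this to $(\log n)^{O(1)}$ states. Hansen, Ibsen-Jensen, and Neyman \cite{HIN21,HIN23} reduced it to finitely many states, given a clock. These constructions hide the memory from the opponent.

Our starting point is \cite{HIN25}, which treats public memory. It proves that $O(\log n)$ public memory states suffice in every stochastic game, with no clock, and that a clock and finitely many public memory states guarantee nothing in the Big Match. It asks whether $\log n$ is tight, and how the number of states depends on whether action selection and memory updating may use the clock.

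\subsection*{Strategies without Memory}

A stationary strategy uses only the current state, and a Markov strategy uses the clock as well. Flesch, Thuijsman, and Vrieze \cite{FTV99} studied the best guarantees of these two classes and showed that they can differ. In \cite{FTV01} they proved that strategies using finitely many mixed actions in each state do no better than stationary ones. Chatterjee and Ibsen-Jensen \cite{CI15} gave an algorithm that finds the states where finite memory without a clock approaches the maximal payoff, and showed that stationary strategies suffice there. We know of no earlier formula or algorithm for the best guarantee of Markov strategies in general games.

\subsection*{Contributions of This Paper}

Write $\vS$, $\vM$, and $v$ for the best guarantees of stationary, Markov, and arbitrary strategies. We prove that in every game, and from every initial state, the best guarantee with public memory is given by the following table. Here $C$ denotes a constant that depends on the game and on the desired precision.

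\begin{center}
\begin{tabular}{l|ccc}
memory states up to stage $n$ & $o(\log\log n)$ & from $C\log\log n$ to $o(\log n)$ & $C\log n$ or more\\ \hline
with a clock & $\vM$ & $v$ & $v$\\
without a clock & $\vS$ & $\vM$ & $v$
\end{tabular}
\end{center}

The last column is the upper bound of \cite{HIN25}. The rest of the table has the following consequences.
\begin{itemize}
\item \textbf{With a clock, memory is all or nothing.} In no game does a finite public memory improve on Markov strategies, and neither does a memory of $o(\log\log n)$ states.
\item \textbf{Without a clock, there are exactly three classes of games.} The bound $O(\log n)$ is tight precisely when $\vM<v$. Every other game needs either $\Theta(\log\log n)$ states or no memory at all.
\item \textbf{A clock is worth $\log\log n$ memory states.} This many states without a clock achieve exactly what a clock achieves without memory. A clock that is used only for memory updating does not change the second row.
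\end{itemize}
We also give a formula for $\vM$, which makes the classification effective.

The main difficulty is to show that whatever a small memory achieves can be achieved with no memory. We introduce discounted games in which Player 1 pays a penalty for using a probability that is comparable to a rational power of the discount rate. A counting argument shows that a small memory cannot beat these games. The converse step assembles one stationary strategy from the optimal strategies of $|Z|^2$ penalized games, where $Z$ is the state space. An optimal assignment decides which game supplies the action in which state.

\section{The Model and Memory-Based Strategies}

\subsection{Stochastic games}

Fix a game $\Gamma=(Z,I,J,r,p)$ with finite state set $Z$, finite action sets $I$ and $J$, payoff $r:Z\times I\times J\to[0,1]$, and transition law $p(\cdot\mid z,i,j)$. Put $d=|Z|$ and $X=\Delta(I)$, and extend $r$ and $p$ linearly to mixed actions $x\in X$. For $F\in\R^Z$ let $\|F\|=\max_z|F(z)|$ and
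\[
\cL F(z,x,j)=\sum_{z'}p(z'\mid z,x,j)\,\bigl(F(z')-F(z)\bigr).
\]
If $x\in X^Z$ is a stationary strategy, we write $x$ for $x(z)$ in such expressions. Logarithms are natural.

The players observe all past states and actions. We write $z_t,i_t,j_t,r_t$ for the state, actions, and payoff of stage $t$, and $\gamma_n(\s,\tau)=E_{\s,\tau}\frac1n\sum_{t\le n}r_t$. A strategy $\s$ of Player 1 \emph{guarantees} $w$ from $z_1$ if
\[
\liminf_{n\to\infty}\ \inf_\tau\gamma_n(\s,\tau)\ge w .
\]
Let $\vS(z_1)$, $\vM(z_1)$, and $v(z_1)$ be the suprema of the payoffs guaranteed by stationary, Markov, and arbitrary strategies. By \cite{MN81}, $v$ is the value of $\Gamma$. A strategy that guarantees $v(z_1)-\ve$ is \emph{uniform $\ve$-optimal}.

In the $\lambda$-discounted game we give stage $t$ the weight $\lambda(1+\lambda)^{-t}$. This is a reparametrization of the usual discount rate. The value $v_\lambda$ is the unique solution \cite{sha53} of
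\begin{equation}\label{eq:shapley}
\max_{x\in X}\min_{j\in J}\bigl[\cL v_\lambda(z,x,j)+\lambda\bigl(r(z,x,j)-v_\lambda(z)\bigr)\bigr]=0\qquad(z\in Z).
\end{equation}
For a stationary strategy $x$, let $\varphi_\lambda(x)\in\R^Z$ be its $\lambda$-discounted payoff against a best reply. We use the standard comparison principle. If $\cL F(z,x,j)+\lambda(r(z,x,j)-F(z))\ge-\lambda\eta$ for all $z$ and $j$, then $\varphi_\lambda(x)\ge F-\eta$. If for each $z$ this expression is at most $\lambda\eta$ for some $j$, then $\varphi_\lambda(x)\le F+\eta$.

Against a stationary $x$, Player 2 faces a finite Markov decision process. Hence \cite{bla62} the best payoff that $x$ guarantees is the least long-run average payoff of $x$ against a pure stationary strategy, and it equals $\lim_{\lambda\to0}\varphi_\lambda(x)$.

\subsection{Memory-based strategies}

We follow \cite{HIN25}. A \emph{memory-based strategy} keeps a memory state $m_t\in\{0,1,2,\dots\}$, with $m_1=0$. At stage $t$ it plays a mixed action $x_{t,z_t,m_t}$. It then draws $m_{t+1}$ from a distribution that depends on $(t,z_t,m_t,i_t,j_t,z_{t+1})$. (In \cite{HIN25} the update does not read $z_t$. Storing $z_t$ multiplies the number of memory states by at most $d$.) The strategy has \emph{time-independent action selection} if $x_{t,z,m}$ does not depend on $t$. It is \emph{clock-independent} if the update does not depend on $t$ either.

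Memory is \emph{public} throughout this paper: at stage $t$, Player 2 knows $m_1,\dots,m_t$. For a nondecreasing function $f$ with positive integer values, we call $\s$ \emph{$(f,\delta)$-bounded} if
\[
P_{\s,\tau}\bigl(m_t\ge f(t)\text{ for some }t\bigr)\le\delta\qquad\text{for every }\tau .
\]

\subsection{Semialgebraic functions}

We use the following standard facts \cite{BCR98,ney03}. A set defined by a first-order formula over the ordered field $\R$ is semialgebraic. A semialgebraic correspondence with nonempty values has a semialgebraic selection. A real semialgebraic function of $\lambda>0$ is, near $0$, monotone and given by a convergent Puiseux series. In particular, it either vanishes near $0$ or is asymptotic to $c\lambda^q$ with $c\ne0$ and $q$ rational. If it is bounded, then for some $\beta>0$ it is within $\lambda^\beta$ of its limit for all small $\lambda$. This applies to $v_\lambda$, whose limit is $v$ \cite{BK76,MN81}.

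\section{The main results}

\begin{thm}[With a clock]\label{thm:clock}
For every stochastic game, initial state $z_1$, and $\ve>0$, there is $c>0$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\s$ is $(f,\delta)$-bounded and $\liminf_n f(n)/\log\log n<c$, then Player 2 has a strategy $\tau$ with
\[\liminf_{n\to\infty}\gamma_n(\s,\tau)\le\vM(z_1)+\ve+\delta.\]
\item[(b)] Some $(f,0)$-bounded strategy with $f(n)=O(\log\log n)$ guarantees $v(z_1)-\ve$.
\end{enumerate}
\end{thm}

\begin{thm}[Without a clock]\label{thm:noclock}
For every stochastic game, initial state $z_1$, and $\ve>0$, there is $c>0$ such that the following hold. In (a) and (c), $\s$ is any $(f,\delta)$-bounded strategy with time-independent action selection.
\begin{enumerate}
\item[(a)] If $\liminf_n f(n)/\log\log n<c$, then some $\tau$ has $\liminf_n\gamma_n(\s,\tau)\le\vS(z_1)+\ve+\delta$.
\item[(b)] Some clock-independent $(f,\ve)$-bounded strategy with $f(n)=O(\log\log n)$ guarantees $\vM(z_1)-\ve$.
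\item[(c)] If $\liminf_n f(n)/\log n<c$, then some $\tau$ has $\liminf_n\gamma_n(\s,\tau)\le\vM(z_1)+\ve+\delta$.
\item[(d)] \emph{(\cite[Theorem 1]{HIN25})} Some clock-independent $(f,\ve)$-bounded strategy with $f(n)=O(\log n)$ guarantees $v(z_1)-\ve$.
\end{enumerate}
\end{thm}

In all three impossibility statements, $\tau$ is pure and depends only on $(t,z_t,m_t)$. By Fatou's lemma, they also bound the expectation of the $\liminf$ of the average payoffs.

\begin{thm}[The guarantee of Markov strategies]\label{thm:formula}
In every stochastic game,
\begin{equation}\label{eq:formula}
\vM(z)=\lim_{K\to\infty}\ \limsup_{\lambda\to0}\ \max_{x\in X^Z}\ \min_{\lambda\le\mu\le K\lambda}\varphi_\mu(x)(z).
\end{equation}
\end{thm}

For comparison, $v$ is obtained by fixing $K=1$ in \eqref{eq:formula}, and $\vS$ by letting the discount rate tend to $0$ after $x$ is chosen.

Say that near-optimal play \emph{needs $\Theta(g)$ memory states} if two conditions hold. For every $\ve>0$, some $(f,\ve)$-bounded strategy with $f=O(g)$ is uniform $\ve$-optimal. For every sufficiently small $\ve>0$, each $(f,\ve)$-bounded uniform $\ve$-optimal strategy has $f=\Omega(g)$.

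\begin{cor}[Classification]\label{cor:class}
For every game and initial state, the number of public memory states needed for near-optimal play is as follows.
\begin{center}
\begin{tabular}{l|cc}
 & without a clock & with a clock\\ \hline
$\vS(z_1)=v(z_1)$ & $1$ & $1$\\
$\vS(z_1)<\vM(z_1)=v(z_1)$ & $\Theta(\log\log n)$ & $1$\\
$\vM(z_1)<v(z_1)$ & $\Theta(\log n)$ & $\Theta(\log\log n)$
\end{tabular}
\end{center}
If the data of the game are rational, then $\vS(z_1)$, $\vM(z_1)$, and $v(z_1)$ are computable algebraic numbers, so it is decidable which row applies.
\end{cor}

\begin{proof}
For the table, apply Theorems \ref{thm:clock} and \ref{thm:noclock} with $\delta=\ve$ and with $3\ve$ smaller than the relevant gap. The numbers $v=\lim v_\lambda$, $\vS(z)=\sup_x\lim_\lambda\varphi_\lambda(x)(z)$, and \eqref{eq:formula} are defined by first-order formulas with rational coefficients. Tarski's quantifier elimination computes them as algebraic numbers.
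\end{proof}

\section{The proofs of the main results}

We define a vector $u$ by means of penalized games. Section \ref{sec:attack} shows that a small memory cannot guarantee more than $u$. Sections \ref{sec:key} and \ref{sec:markov} show that Markov strategies approach $u$, so that $u=\vM$. Section \ref{sec:clock} proves Theorem \ref{thm:clock}(b). We freely prove statements with a fixed multiple of $\ve$ in place of $\ve$.

\subsection{Penalized games}

A \emph{penalty rule} consists of a number $\rho\in(0,\infty]$ and relatively open sets $T_\lambda\subset X$, for $0<\lambda<\lambda_0$. We require that $\{(\lambda,x):x\in T_\lambda\}$ is semialgebraic, that no $T_\lambda$ contains a pure action, and that each fixed $x$ lies outside $T_\lambda$ for all sufficiently small $\lambda$. The mixed actions in $T_\lambda$ are \emph{penalized at rate $\lambda$}. With the convention $\infty\cdot0=0$, define $V_\lambda\in\R^Z$ by
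\begin{equation}\label{eq:pen}
\max_{x\in X}\min_{j\in J}\Bigl[\cL V_\lambda(z,x,j)+\lambda\bigl(r(z,x,j)-V_\lambda(z)-\rho\,1_{\{x\in T_\lambda\}}\bigr)\Bigr]=0\qquad(z\in Z).
\end{equation}
As with \eqref{eq:shapley}, this is the fixed-point equation of a monotone contraction of modulus $1/(1+\lambda)$. The maximum is attained because $T_\lambda$ is open. The contraction preserves $[0,1]^Z$ because pure actions are not penalized. So $V_\lambda$ is unique, lies in $[0,1]^Z$, and is semialgebraic in $\lambda$. After decreasing $\lambda_0$, there are $\beta>0$ and a vector $w$, the \emph{limit of the rule}, with
\begin{equation}\label{eq:rate}
\|V_\lambda-w\|\le\lambda^\beta\qquad(0<\lambda<\lambda_0).
\end{equation}

\textbf{The rules indexed by $\kappa$.}
For an integer $\kappa\ge2$, let $Q_\kappa$ be the set of rationals in $(0,1]$ with denominator at most $\kappa$. Rule $\kappa$ has $\rho=\kappa$ and
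\[
T^\kappa_\lambda=\{x\in X:\ \lambda^q/\kappa<x(i)<\kappa\lambda^q\text{ for some }i\in I\text{ and }q\in Q_\kappa\}.
\]
Denote its solution by $V^\kappa_\lambda$ and its limit by $u^\kappa$. The penalties increase with $\kappa$, so $u^\kappa$ is nonincreasing. We put
\[
u=\lim_{\kappa\to\infty}u^\kappa .
\]
For fixed $x$, the set $\{\log\lambda:x\in T^\kappa_\lambda\}$ is covered by $|I||Q_\kappa|$ intervals of length $2\kappa\log\kappa$. Hence there is an integer $A_\kappa$ with the following property.
\begin{equation}\label{eq:sparse}
\parbox{0.85\textwidth}{In any set of rates of which every two differ by a factor of at least $2$, a given mixed action is penalized by rule $\kappa$ at no more than $A_\kappa$ rates.}
\end{equation}

\begin{tcolorbox}[title=What the Penalty Expresses]
In the discounted Big Match, Player 1 earns a substantial payoff only if he absorbs with a probability comparable to $\lambda$. In general games, other rational powers of $\lambda$ play this role. A fixed mixed action can be tuned in this way to only a few rates, so Player 2 can find a rate to which a small memory is rarely tuned. The penalty has to be finite, because a player with a clock can be tuned to each of many rates for a small fraction of the time.
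\end{tcolorbox}

\textbf{The rule for stationary strategies.}
Rule S has $\rho=\infty$ and
\[
T^{\mathrm S}_\lambda=\{x\in X:\ \lambda^2<x(i)<\lambda^{1/(d+1)}\text{ for some }i\in I\}.
\]

\begin{lem}\label{lem:S}
The limit of rule S is at most $\vS$.
\end{lem}

\begin{proof}
Let $\lambda$ be small. In each state take a maximizer in \eqref{eq:pen}, and move the mass of all coordinates that are at most $\lambda^2$ to the largest coordinate. This gives a stationary strategy $x$ whose positive probabilities are at least $\lambda^{1/(d+1)}$. The bracket in \eqref{eq:pen} changes by $O(\lambda^2)$, so $\varphi_\lambda(x)\ge V_\lambda-O(\lambda)$.

Fix a pure stationary strategy of Player 2, and let $g$ be the long-run average payoff of the resulting Markov chain. The positive transition probabilities of this chain are at least $\pi=p_0\lambda^{1/(d+1)}$, where $p_0$ is the least positive value of $p$. Mark one state in each recurrent class. Let $h(z)$ be the expected sum of $r_t-g(z_t)$, starting from $z$, before a marked state is reached. Then $\|h\|\le d\pi^{-d}$, and in this chain $\cL g=0$ and $r-g+\cL h=0$. The comparison principle, applied to $g+\lambda h$, shows that the discounted payoff is within $2\lambda\|h\|=O(\lambda^{1/(d+1)})$ of $g$. Thus $x$ guarantees $V_\lambda-o(1)$ as $\lambda\to0$.
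\end{proof}

\subsection{A small memory cannot beat the penalized games}\label{sec:attack}

Fix $\ve\in(0,1)$, an integer $B\ge1/\ve$, a penalty rule with limit $w$, and an $(f,\delta)$-bounded strategy $\s$. \emph{Block} $k\ge1$ consists of the stages $B^{k-1}\le t<B^k$, and $\ell_k$ is its length.

Call stage $t$ \emph{$\lambda$-exposed} if $x_{t,z,m}\in T_\lambda$ for some $z$ and some $m<f(t)$. Call $\theta>0$ \emph{admissible} for block $k$ if $\lambda=\theta/\ell_k$ is less than $\lambda_0$ and
\[
\rho\cdot\#\{\lambda\text{-exposed stages in block }k\}\le\ve\ell_k .
\]
A block involves finitely many mixed actions, so every sufficiently small $\theta$ is admissible. Call block $k$ \emph{vulnerable} if some $\theta\in[1/k,1/\sqrt k]$ is admissible for it.

\begin{lem}\label{lem:attack}
If $\sum_{k\text{ vulnerable}}1/k=\infty$, then Player 2 has a pure strategy $\tau$, depending only on $(t,z_t,m_t)$, with $\liminf_n\gamma_n(\s,\tau)\le w(z_1)+4\ve+\delta$.
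\end{lem}

\begin{proof}
For each block $k$, Player 2 will select an admissible $\theta_k\le1$ and put $\lambda_k=\theta_k/\ell_k$. At a stage $t$ of this block he knows $x=x_{t,z_t,m_t}$. By \eqref{eq:pen}, he can play an action $j$ with
\begin{equation}\label{eq:reply}
\cL V_{\lambda_k}(z_t,x,j)\le-\lambda_k\bigl(r(z_t,x,j)-V_{\lambda_k}(z_t)\bigr)+\lambda_k\rho\,1_{\{x\in T_{\lambda_k}\}} .
\end{equation}
Let $\nu$ be the first stage $t$ with $m_t\ge f(t)$, and define
\[
y_t=E\,w(z_{\min(t,\nu)}),\qquad e_t=E\bigl[(r_t-w(z_t))1_{\{t<\nu\}}\bigr].
\]
Since $P(\nu<\infty)\le\delta$, we have
\begin{equation}\label{eq:payoff}
E\,r_t\le y_t+e_t+\delta .
\end{equation}
Let $a=B^{k-1}\le a'\le B^k$. Multiply \eqref{eq:reply} by $1_{\{t<\nu\}}$, take expectations, and sum over $a\le t<a'$. Admissibility and \eqref{eq:rate} give
\begin{equation}\label{eq:block}
y_{a'}-y_a\le-\lambda_k\sum_{t=a}^{a'-1}e_t+\ve\theta_k+3\lambda_k^\beta .
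\end{equation}
The right-hand side is always at most $2\theta_k+3\lambda_k^\beta$. Call block $k$ \emph{low} if the average of $e_t$ over it is at most $2\ve$. Across a block that is not low, $y$ changes by at most $-\ve\theta_k+3\lambda_k^\beta$.

Choose $\eta\in(0,1)$ with $4\eta+3\eta^\beta\sum_k\ell_k^{-\beta}\le\ve$. Player 2 proceeds in rounds $s=1,2,\dots$, each consisting of consecutive blocks and ending with its first low block. In round $s$ he selects admissible numbers $\theta_k\le\eta2^{-s}$. He takes $\theta_k\ge1/k$ whenever block $k$ is vulnerable and $1/\sqrt k\le\eta2^{-s}$. Whether a block is low is determined by $\s$ and by the numbers selected so far. So the sequence $(\theta_k)$ is deterministic, and $\tau$ has the required form.

Every round ends. Otherwise $\sum_k\theta_k=\infty$ and $\sum_k\lambda_k^\beta<\infty$ would force $y$ to become negative. So there are infinitely many low blocks. Apart from the terms $3\lambda_k^\beta$, a completed block can raise $y$ only if it is low, and the low block of round $s$ raises it by at most $2\eta2^{-s}$. An unfinished block adds at most $2\eta$. Therefore $y_t\le w(z_1)+\ve$ for all $t$.

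By \eqref{eq:payoff}, the expected average payoff in a low block is at most $w(z_1)+3\ve+\delta$. At the end of any block, the earlier blocks make up at most a fraction $1/B\le\ve$ of the stages played. The lemma follows.
\end{proof}

\begin{prop}\label{prop:lower}
Theorem \ref{thm:noclock}(a) holds. Theorems \ref{thm:clock}(a) and \ref{thm:noclock}(c) hold with $u$ in place of $\vM$.
\end{prop}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:attack} in each case. If $\liminf f(n)/g(n)<c$, where $g$ is $\log$ or $\log\log$, then $f(B^K)\le c\,g(B^{K+1})$ for infinitely many $K$. Below, $K$ is a large integer with this property. In the first two cases we use rule $\kappa$, where $u^\kappa(z_1)\le u(z_1)+\ve$.

\emph{Theorem \ref{thm:clock}(a).} Let $K/2<k\le K$, so that $f(B^k)\le2c\log k$. The interval $[1/k,1/\sqrt k]$ contains at least $\frac12\log k$ integer powers $\theta$ of $2$. By \eqref{eq:sparse}, each stage of block $k$ is $(\theta/\ell_k)$-exposed for at most $A_\kappa d\,f(B^k)$ of them. So for one of them, the fraction of exposed stages is at most $4A_\kappa dc$. If $4\kappa A_\kappa dc\le\ve$, all these blocks are vulnerable, and they contribute at least $1/2$ to the series. As $K$ can be arbitrarily large, the series diverges.

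\emph{Theorem \ref{thm:noclock}(c).} Put $\lambda_k=1/(k\ell_k)$. For large $k$, block $k$ is vulnerable if it has no $\lambda_k$-exposed stage. Since action selection is time-independent, the first $K$ blocks involve at most $d\,f(B^K)$ mixed actions. By \eqref{eq:sparse}, at most $A_\kappa dc(K+1)\log B$ of these blocks have a $\lambda_k$-exposed stage. For small $c$ this number is at most $K/4$. The vulnerable blocks in $(K/2,K]$ then contribute at least $1/4$, and the series diverges.

\emph{Theorem \ref{thm:noclock}(a).} Use rule S, Lemma \ref{lem:S}, and the same rates $\lambda_k$. For $k\ge2$ we have $\frac k2\log B\le\log(1/\lambda_k)\le2k\log B$. Hence a probability $a$ can lie in $(\lambda_k^2,\lambda_k^{1/(d+1)})$ only if
\[
k_a<k<8(d+1)k_a,\qquad\text{where }k_a=\frac{\log(1/a)}{4\log B}.
\]
The sum of $1/k$ over this range is at most $A=1+\log(8(d+1))$. The first $K$ blocks involve at most $d|I|f(B^K)$ probabilities. So the vulnerable blocks among them contribute at least
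\[
\log K-Ad|I|c\log\log B^{K+1}-O(1),
\]
which is unbounded if $c<1/(Ad|I|)$.
\end{proof}

A Markov strategy is $(1,0)$-bounded, so Proposition \ref{prop:lower} gives $\vM\le u$.

\subsection{From the penalized games to one stationary strategy}\label{sec:key}

The next proposition is the heart of the proof. It provides a stationary strategy that approaches $u$ at a discount rate $\mu$, and under which a potential close to $u$ falls at a rate much smaller than $\mu$.

\begin{prop}\label{prop:key}
There is $H\in\R^Z$ with the following property. For all $\ve,\eta\in(0,1)$ there are $\mu\in(0,\eta)$, $x\in X^Z$, and $W\in\R^Z$ such that $\|W-u\|\le\ve$ and, for all $z$ and $j$,
\begin{align}
\cL W(z,x,j)&\ge-\eta\mu,\label{eq:safe}\\
\cL W(z,x,j)+\mu\bigl[r(z,x,j)+\cL H(z,x,j)-u(z)+\ve\bigr]&\ge0 .\label{eq:good}
\end{align}
\end{prop}

\begin{tcolorbox}[title=Why Several Penalized Games Are Needed]
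An optimal strategy of one penalized game may still be tuned to $\lambda$. It may use an exponent that is not penalized, or pay the penalty in a state that is seldom visited. We therefore take $d^2$ games, each of which penalizes the exponents arising in the earlier ones. We then find one potential that is, in every state, at least as favorable as the solutions of $d$ of these games. A counting argument finds, among these $d$ games, one whose action no longer depends on being tuned.
\end{tcolorbox}

The potential comes from a known consequence of linear programming duality: a finite set of points can be split evenly among the sectors at a suitable point. See \cite{CJ22}, which attributes the notion to Tokuyama and Nakano.

\begin{lem}\label{lem:split}
Given $V^1,\dots,V^{d^2}\in\R^Z$, there are $U\in\R^Z$ and a partition of $\{1,\dots,d^2\}$ into sets $L(z)$, $z\in Z$, of $d$ elements each, such that
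\[
V^l(z')-V^l(z)\le U(z')-U(z)\qquad\text{for all }z,z'\in Z\text{ and }l\in L(z).
\]
\end{lem}

\begin{proof}
Choose the partition to maximize $\sum_z\sum_{l\in L(z)}V^l(z)$. This is a transportation problem, so the partition is also optimal for its linear relaxation. An optimal dual solution consists of numbers $U(z)$ and $t_l$ with $V^l(z)\le U(z)+t_l$ for all $l$ and $z$, with equality when $l\in L(z)$. Subtract the equality at $z$ from the inequality at $z'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\textbf{Step 1: choosing the games.}
For a pair of states $(z,z')$, consider
\[
\bigl(V^\kappa_\lambda(z')-V^\kappa_\lambda(z)\bigr)/\lambda .
\]
Fix $\kappa$ and let $\lambda\to0$. This quotient either has a finite limit, or its absolute value is asymptotic to $c\lambda^{-q}$ with $c>0$ and $q\in(0,1]$ rational. Restrict $\kappa$ to an infinite set on which every pair has one of three types. In type I, the limits are finite and bounded in $\kappa$. In type II, they are finite and nonzero, and their absolute values tend to infinity. In type III, the limit is infinite for every $\kappa$.

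For each integer $N\ge2$, choose $N\le\kappa_1<\dots<\kappa_{d^2}$ in this set, each sufficiently large given the earlier ones. Then choose $\lambda<1/N$ sufficiently small. Write
\[
V^l=V^{\kappa_l}_\lambda,\qquad D^l(z,z')=\bigl(V^l(z')-V^l(z)\bigr)/\lambda .
\]
We suppress the dependence on $N$, and all limits in the rest of this proof are taken as $N\to\infty$. The choices can be made so that $V^l\to u$ for every $l$, and so that each pair has the property that corresponds to its type:
\begin{itemize}
\item[(I)] $D^l(z,z')$ is bounded in $N$, for every $l$;
\item[(II)] $|D^{l'}(z,z')|\ge N|D^l(z,z')|$ whenever $l<l'$;
\item[(III)] if $l<l'$ and $x\notin T^{\kappa_{l'}}_\lambda$, then $x(i)\,|D^l(z,z')|\notin(1/N,N)$ for every $i\in I$.
\end{itemize}
To obtain (III), let $c$ and $q$ describe the asymptotics for $\kappa_l$. Take $\kappa_{l'}$ so large that $q\in Q_{\kappa_{l'}}$ and $\kappa_{l'}\ge2N\max(c,1/c)$. Take $\lambda$ so small that $|D^l(z,z')|$ is within a factor $2$ of $c\lambda^{-q}$. An unpenalized $x$ has $x(i)\le\lambda^q/\kappa_{l'}$ or $x(i)\ge\kappa_{l'}\lambda^q$, which gives (III).

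\textbf{Step 2: the common potential.}
Apply Lemma \ref{lem:split} to $V^1,\dots,V^{d^2}$, and put $D(z,z')=(U(z')-U(z))/\lambda$. Then
\begin{equation}\label{eq:dom}
D^l(z,z')\le D(z,z')\qquad(l\in L(z)).
\end{equation}
Exchanging $z$ and $z'$ gives $D(z,z')\le D^{l'}(z,z')$ for $l'\in L(z')$. Hence $|U(z')-U(z)|\le1$, and after adding a constant to $U$ we have $U\to u$.

Let $x^l(z)$ be a maximizer in the equation \eqref{eq:pen} for $V^l$. For $l\in L(z)$, $x=x^l(z)$, and every $j$, we get
\begin{equation}\label{eq:onestep}
\frac{\cL U(z,x,j)}\lambda\ \ge\ \frac{\cL V^l(z,x,j)}\lambda\ \ge\ V^l(z)-r(z,x,j)+\kappa_l1_{\{x\in T^{\kappa_l}_\lambda\}}\ \ge\ -1 .
\end{equation}

Pass to a subsequence along which the partition is constant and the following finitely many quantities converge in $[-\infty,\infty]$: the numbers $D(z,z')$, their products with the coordinates of the $x^l(z)$, and, when $D(z,z')\to+\infty$, the ratios $D^l(z,z')/D(z,z')$.

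Say that $z'$ is \emph{above}, \emph{below}, or \emph{level with} $z$ according as $\lim D(z,z')$ is $+\infty$, $-\infty$, or finite. Being level is an equivalence relation. Fix a representative $z^\circ$ of the class of each state $z$, and define $H(z)=\lim D(z^\circ,z)$. If $z'$ is level with $z$, then $D(z,z')\to H(z')-H(z)$.

\textbf{Step 3: choosing the strategy.}
Let $z'$ be above $z$. Say that $l\in L(z)$ \emph{matches} $z'$ if
\[
\lim D^l(z,z')/D(z,z')>0 .
\]
By \eqref{eq:dom}, this limit is at most $1$. For each $z'$ above $z$, discard the smallest index in $L(z)$ that matches $z'$, if there is one. At most $d-1$ indices are discarded, so some $l(z)\in L(z)$ survives. Define $x(z)=x^{l(z)}(z)$ and
\[
G(z,j)=\sum_{z'\text{ above }z}p(z'\mid z,x,j)\,D(z,z').
\]
Each $G(z,j)$ has a limit in $[0,\infty]$. We claim that
\begin{equation}\label{eq:claim}
\text{if }\lim G(z,j)<\infty,\text{ then }\ r(z,x,j)+\cL H(z,x,j)\ge u(z)-o(1).
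\end{equation}

To prove this, write $l=l(z)$ and $p(z')=p(z'\mid z,x,j)$. We have $\cL U(z,x,j)/\lambda=\sum_{z'}p(z')D(z,z')$. The terms with $z'$ above $z$ or level with $z$ are bounded, and the other terms are eventually nonpositive. So the sum is bounded above. Since $\kappa_l\to\infty$, \eqref{eq:onestep} shows that $x(z)\notin T^{\kappa_l}_\lambda$ for large $N$. It also shows that the sum is bounded below, so all its terms are bounded. Hence $p(z')\to0$ whenever $z'$ is not level with $z$.

Next we show that $p(z')D^l(z,z')\le o(1)$ for every $z'$ above $z$. Take an action $i$ with $p(z'\mid z,i,j)>0$, and let $a$ be its probability in $x(z)$. Then $aD(z,z')$ is bounded. There are two cases.
\begin{itemize}
\item If $l$ does not match $z'$, then $aD^l(z,z')\le o(1)$ by the definition of matching.
\item If $l$ matches $z'$, then so does a smaller index $l_0\in L(z)$, because $l$ survived. Thus $D^{l_0}(z,z')$ and $D^l(z,z')$ tend to infinity, and their ratio has a positive finite limit. This excludes (I) and (II), so (III) holds. The product $aD^{l_0}(z,z')$ is bounded and $x(z)\notin T^{\kappa_l}_\lambda$. By (III), this product is eventually at most $1/N$. Therefore $aD^l(z,z')\to0$.
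\end{itemize}

For the remaining states we use \eqref{eq:dom}. If $z'$ is below $z$, then eventually $D^l(z,z')<0$. If $z'$ is level with $z$, then $D^l(z,z')\le H(z')-H(z)+o(1)$. Altogether,
\[
\frac{\cL V^l(z,x,j)}\lambda\le\sum_{z'\text{ level with }z}p(z')\bigl(H(z')-H(z)\bigr)+o(1)=\cL H(z,x,j)+o(1).
\]
By \eqref{eq:onestep}, the left-hand side is at least $u(z)-r(z,x,j)-o(1)$. This proves \eqref{eq:claim}.

\textbf{Step 4: making the potential convex.}
It remains to benefit from the pairs with $G(z,j)\to\infty$. Given $\ve$ and $\eta$, put $\zeta=\ve/(2d)$ and
\[
W(z)=U(z)+\zeta\sum_{y\in Z}\bigl(U(z)-U(y)\bigr)^+ .
\]
Then $\|W-U\|\le\ve/2$, so $\|W-u\|\le\ve$ for large $N$. Let $s_z=1+\zeta\,\#\{y:U(y)<U(z)\}\in[1,2]$. For all $z'$,
\[
W(z')-W(z)\ge s_z\bigl(U(z')-U(z)\bigr)+\zeta\bigl(U(z')-U(z)\bigr)^+ .
\]
Here the last term comes from $y=z$, and each $y$ with $U(y)<U(z)$ contributes at least $\zeta(U(z')-U(z))$. Together with \eqref{eq:onestep}, this gives
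\begin{equation}\label{eq:convex}
\cL W(z,x,j)\ge\lambda\bigl(\zeta G(z,j)-2\bigr).
\end{equation}

Let $R=\max(2/\eta,4/\ve)$ and $\mu=R\lambda$, and take $N$ large. Then $\mu<\eta$, and \eqref{eq:convex} implies \eqref{eq:safe}. If $G(z,j)\to\infty$, then \eqref{eq:convex} also implies \eqref{eq:good}, because $R$ is fixed and the bracket in \eqref{eq:good} is bounded. Otherwise, \eqref{eq:claim} shows that the bracket is at least $\ve/2$. The left-hand side of \eqref{eq:good} is then at least $-2\lambda+R\lambda\ve/2\ge0$.
\end{proof}

\subsection{Strategies that approach $u$}\label{sec:markov}

Fix $\ve\in(0,1)$. Semialgebraicity turns the arbitrarily small factor $\eta$ in \eqref{eq:safe} into a power of $\mu$.

\begin{lem}\label{lem:curve}
There are $\beta,\mu_0\in(0,1)$ and a family $(x_\mu,W_\mu)_{0<\mu\le\mu_0}$ that satisfies $\|W_\mu-u\|\le\ve$, \eqref{eq:good}, and \eqref{eq:safe} with $\eta=\mu^\beta$. Moreover, $\mu\mapsto W_\mu$ has total variation at most $\ve$.
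\end{lem}

\begin{proof}
Let $\eta(\mu)$ be the least $\eta\ge0$ for which \eqref{eq:safe} and \eqref{eq:good} have a solution $(x,W)$ with $\|W-u\|\le\ve$. By compactness, the minimum exists whenever there is a solution for some $\eta$. This is a semialgebraic function. By Proposition \ref{prop:key}, $0$ is in the closure of its domain and $\liminf_{\mu\to0}\eta(\mu)=0$. So it is defined for all small $\mu$, and $\eta(\mu)\le\mu^\beta$ near $0$ for some $\beta\in(0,1)$. Select the solutions semialgebraically. The coordinates of $W_\mu$ are bounded, and monotone near $0$, so the variation is at most $\ve$ when $\mu_0$ is small.
\end{proof}

\begin{lem}\label{lem:schedule}
Let $\mu_0\ge\mu_1\ge\mu_2\ge\cdots>0$ satisfy $\sum_{t\ge1}\mu_t^{1+\beta}\le\ve$. If $\s$ plays $x_{\mu_t}(z_t)$ at stage $t$, then for all $\tau$ and $n$,
\[
\gamma_n(\s,\tau)\ge u(z_1)-5\ve-\frac{2\|H\|}n-\frac5{n\mu_n}.
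\]
\end{lem}

\begin{proof}
Let $a_t=E[W_{\mu_t}(z_{t+1})-W_{\mu_t}(z_t)]$. By \eqref{eq:safe}, $a_t+\mu_t^{1+\beta}\ge0$. By Lemma \ref{lem:curve}, $\sum_{t\le n}a_t$ is within $3\ve$ of $E\,u(z_{n+1})-u(z_1)$. It follows that
\[
E\,u(z_t)\ge u(z_1)-4\ve\quad\text{for all }t,\qquad\text{and}\qquad\sum_{t\le n}\bigl(a_t+\mu_t^{1+\beta}\bigr)\le5 .
\]
For $t\le n$, inequality \eqref{eq:good} and $\mu_t\ge\mu_n$ give
\[
E\,r_t\ge E\,u(z_t)-\ve-E\bigl[H(z_{t+1})-H(z_t)\bigr]-\frac{a_t+\mu_t^{1+\beta}}{\mu_n}.
\]
Now average over $t\le n$.
\end{proof}

\textbf{Markov strategies.}
Take $\mu_t=(t+t_0)^{-\alpha}$, with $1/(1+\beta)<\alpha<1$ and $t_0$ large. Lemma \ref{lem:schedule} applies and $n\mu_n\to\infty$, so this Markov strategy guarantees $u(z_1)-5\ve$. Hence
\[
\vM=u .
\]
By Proposition \ref{prop:lower}, Theorems \ref{thm:clock}(a) and \ref{thm:noclock}(c) follow.

\begin{proof}[Proof of Theorem \ref{thm:noclock}(b)]
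Let $b=1+\beta/4$ and $\mu(m)=s^{b^m}$, where $0<s<\min(\mu_0,1/e)$ is small. In memory state $m$, play $x_{\mu(m)}$. After each stage, move to $m+1$ with probability $\mu(m)^{1+\beta/2}$, independently of the play. This strategy is clock-independent.

Let $N_m$ be the number of stages spent in memory state $m$. For small $s$,
\[
E\sum_t\mu(m_t)^{1+\beta}=\sum_m\mu(m)^{\beta/2}\le\ve^2,\qquad
\sum_mP\bigl(N_m\le\mu(m)^{-1-\beta/3}\bigr)\le\sum_m\mu(m)^{\beta/6}\le\ve .
\]
So with probability at least $1-2\ve$, we have $\sum_t\mu(m_t)^{1+\beta}\le\ve$ and $N_m>\mu(m)^{-1-\beta/3}$ for all $m$. On this event, $m_t=m\ge1$ implies
\[
t>N_{m-1}>\mu(m)^{-1/\alpha},\qquad\text{where }\alpha=\frac{1+\beta/4}{1+\beta/3}<1 .
\]
Therefore $\mu(m_t)\ge\min(s,t^{-\alpha})$, and $m_t\le\log\log t/\log b$ whenever $m_t\ge1$. This is the required memory bound.

Conditionally on the whole memory sequence, Player 1 uses a Markov strategy and Player 2 uses an ordinary strategy. On the event above, Lemma \ref{lem:schedule} applies with an error term that tends to $0$ uniformly. So the strategy guarantees $u(z_1)-7\ve$.
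\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The expression inside the limit in $K$ is nonincreasing in $K$. Fix $\kappa$ and let $K=2^{dA_\kappa}$. By \eqref{eq:sparse}, for every $x\in X^Z$ there is a rate $\mu$ among $\lambda,2\lambda,\dots,K\lambda$ at which no $x(z)$ is penalized. Then \eqref{eq:pen} and the comparison principle give $\varphi_\mu(x)\le V^\kappa_\mu$. So the right-hand side of \eqref{eq:formula} is at most $u^\kappa(z)$ for every $\kappa$, and hence at most $u(z)$.

Conversely, fix $K$, let $\mu$ be small, and let $\mu/K\le\mu'\le\mu$. Add $1-\mu'/\mu$ times \eqref{eq:safe} to $\mu'/\mu$ times \eqref{eq:good}. For $F=W_\mu+\mu'H$ this gives
\[
\cL F(z,x_\mu,j)+\mu'\bigl(r(z,x_\mu,j)-u(z)+\ve\bigr)\ge-\mu^{1+\beta}\ge-\ve\mu' .
\]
Since $\|F-u\|\le2\ve$, the comparison principle yields $\varphi_{\mu'}(x_\mu)\ge F-4\ve\ge u-6\ve$. So the right-hand side of \eqref{eq:formula} equals $u(z)=\vM(z)$.
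\end{proof}

\subsection{Approaching the value with a clock}\label{sec:clock}

It remains to prove Theorem \ref{thm:clock}(b). We adapt the randomly rounded counter of \cite{HIN25}, which is based on the strategy of \cite{MN81}. The clock lets us confine the discount rate to a range that is only polylogarithmically wide.

\textbf{The strategy.}
Let $0<\ve<1/3$. Divide time into epochs $k=k_0,k_0+1,\dots$, where $k_0$ is large and epoch $k$ has $T=2^k$ stages. In this epoch the memory takes the values $0,\dots,K$, and we put
\[
K=\Bigl\lceil\frac{2\log k}{\log(1+\ve)}\Bigr\rceil,\qquad\pi=\frac K{\ve T},\qquad\lambda(m)=\frac2{\ve^2T}(1+\ve)^{m-K}.
\]
The memory is reset to $0$ at the start of each epoch. At stage $t$, Player 1 plays a maximizer in \eqref{eq:shapley} for the rate $\lambda_t=\lambda(m_t)$. Let
\[
g_t=v_{\lambda_t}(z_t)-r_t-3\ve\in[-2,1].
\]
If $g_t>0$ and $m_t<K$, the memory rises by $1$ with probability $\pi g_t$. If $g_t<0$ and $m_t>0$, it falls by $1$ with probability $\pi|g_t|$. Stage $n$ lies in an epoch $k\le k_0+\log_2n$, so $m_n=O(\log\log n)$ surely.

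\textbf{A potential.}
Let $b(m)=\lambda(m)/(\ve\pi)$ and $Y_t=v_{\lambda_t}(z_t)-b(m_t)\le1$. We have
\[
b(m+1)-b(m)=\frac{\lambda(m)}\pi,\qquad b(m)-b(m-1)=\frac{\lambda(m)}{(1+\ve)\pi}.
\]
So, given $m_t$ and $g_t$, the update raises $b$ in expectation by at most $\lambda_t(g_t+2\ve)+2\lambda(0)$. The last term covers the case $m_t=0$. By \eqref{eq:shapley},
\[
E\bigl[v_{\lambda_t}(z_{t+1})-v_{\lambda_t}(z_t)\bigr]\ge E\bigl[\lambda_t(g_t+3\ve)\bigr].
\]
Thus $EY_{t+1}-EY_t\ge\ve E\lambda_t$, up to three kinds of error. In epoch $k$ they are bounded as follows.
\begin{itemize}
\item The terms $2\lambda(0)$ sum to at most $4/(\ve k)^2$.
\item The reset at the end of the epoch raises $b$ by at most $2/(\ve k)^2$.
\item The rate changes at most $2K/\ve+1$ times in expectation. Each change moves $v_{\lambda_t}$ by at most $2\lambda(K)^\beta$, where $\beta>0$ is such that $\|v_\lambda-v\|\le\lambda^\beta$ for small $\lambda$.
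\end{itemize}
These bounds are summable in $k$. For large $k_0$ their total is at most $\ve$, and also $Y_1\ge v(z_1)-\ve$. We conclude that
\begin{equation}\label{eq:two}
E\,v_{\lambda_t}(z_t)\ge v(z_1)-2\ve\quad\text{for all }t,\qquad\text{and}\qquad\ve\sum_tE\lambda_t\le2 .
\end{equation}

\textbf{The payoff.}
By \eqref{eq:two}, the expected number of stages of epoch $k$ with $m_t=K$ is at most $2/(\ve\lambda(K))=\ve T$. Given $m_t$ and $g_t$, the update raises the memory in expectation by at least $\pi(g_t-1_{\{m_t=K\}})$. Hence, over any initial segment of the epoch,
\[
\sum_tE\,g_t\le K/\pi+\ve T=2\ve T .
\]
The epochs that have begun by stage $n$ have total length at most $2n+2^{k_0}$. Together with \eqref{eq:two} and the definition of $g_t$, this gives
\[
\gamma_n(\s,\tau)\ge v(z_1)-9\ve-2^{k_0}/n\qquad\text{for every }\tau .
\]
This completes the proofs of Theorems \ref{thm:clock}, \ref{thm:noclock}, and \ref{thm:formula}.\hfill$\square$

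\section{The Big Match and a game of the intermediate class}

The first row of Corollary \ref{cor:class} contains all games with near-optimal stationary strategies, such as games with perfect information. We show that the other two rows occur. In both examples Player 1 has actions $C$ and $A$, and Player 2 has actions $0$ and $1$. The symbols $0^*$ and $1^*$ denote absorption with payoff $0$ and $1$.

\textbf{The Big Match.}
Here $(C,0)$ pays $1$, $(C,1)$ pays $0$, $(A,0)$ leads to $0^*$, and $(A,1)$ leads to $1^*$. The value is $1/2$ \cite{BF68}. If $x$ plays $A$ with probability $a$, then
\[
\varphi_\mu(x)=\frac{\min\{\mu(1-a),\,a(1+\mu)\}}{\mu+a}.
\]
Take $\mu=\lambda$ if $a\ge\sqrt K\lambda$, and $\mu=K\lambda$ otherwise. In both cases $\varphi_\mu(x)\le(1+\mu)/\sqrt K$. So \eqref{eq:formula} recovers the classical fact that $\vM=0$, and the game belongs to the third row.

\textbf{A game that needs $\Theta(\log\log n)$ states without a clock.}
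The first game in which Markov strategies beat stationary ones was given in \cite{FTV99}. The following is a small game of this kind. Each nonabsorbing entry shows the payoff and the next state, and play starts in state $z$.
\[
\begin{array}{c|cc}
z&0&1\\ \hline
C&1,\ z&0,\ z\\
A&1,\ z'&1^*
\end{array}
\qquad\qquad
\begin{array}{c|cc}
z'&0&1\\ \hline
C&1,\ z&0,\ z'\\
A&0^*&1^*
\end{array}
\]
Suppose that a stationary strategy plays $A$ with probability $a$ in $z$ and $a'$ in $z'$. If $a=0$, Player 2 always plays $1$. If $a>0=a'$, he plays $0$ in $z$ and $1$ in $z'$. If $aa'>0$, he always plays $0$. In each case the long-run payoff is $0$, so $\vS(z)=0$.

Now let Player 1 play $A$ at stage $t$ with probability $a_t=(t+t_0)^{-2/3}$. To reach $0^*$, he must play $A$ in $z$ at some stage $t$, and again at the next stage in which Player 2 plays $0$. This has probability at most $\sum_ta_t^2$, which is small when $t_0$ is large. Each unabsorbed stage in which Player 2 plays $1$ leads to $1^*$ with probability $a_t$. So the expected number of such stages up to $n$ is at most $1/a_n=o(n)$. All other stages pay $1$ unless $0^*$ is reached. Hence $\vM(z)=v(z)=1$, and the game belongs to the second row.

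A fair initial lottery between the two examples gives $\vS=0$, $\vM=1/2$, and $v=3/4$. Both thresholds of Theorem \ref{thm:noclock} then occur in one game.

\section{Future Directions and Open Problems}

Our impossibility proofs use the fact that Player 2 knows the current mixed action of Player 1. They do not apply to private memory, and this leaves two natural questions.
\begin{itemize}
\item Does Theorem \ref{thm:noclock} hold, in every game, for clock-independent strategies with private memory?
\item With a clock, private memory is strictly stronger than public memory, since finitely many private states suffice in absorbing games \cite{HIN21}. Is there a formula like \eqref{eq:formula} for what a clock and a finite private memory guarantee in a given game?
\end{itemize}
Two further questions concern public memory.
\begin{itemize}
\item Our algorithm for $\vM$ relies on quantifier elimination. What is the complexity of approximating $\vM$, and of deciding whether $\vM=v$?
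\item Our lower bounds cover deterministic memory updating, but the matching strategies update at random. Which growth rates occur when updating must be deterministic?
\end{itemize}

\end{document}
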